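\documentclass{amsproc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\SB}{\mathscr{B}}
\newcommand{\SM}{\mathscr{M}}
\newcommand{\SG}{\mathscr{G}}
\newcommand{\SH}{\mathscr{H}}
\newcommand{\nd}{\,\mathrm{d}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof for the Cubic Moment]{A Short Proof of the Strong Ivi\'c Conjecture for the Cubic Moment of Maass-form $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula
\[
\sum_{t_f\leqslant T}\frac{2L(\frac12,f)^3}{L(1,\mathrm{Sym}^2f)}+\frac2\pi\int_0^T\frac{|\zeta(\frac12+it)|^6}{|\zeta(1+2it)|^2}\nd t=T^2P_3(\log T)+O(T\log^5T),
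\]
where the sum is over Hecke--Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$ and $P_3$ is an explicit cubic polynomial. With the error term $O(T^{1+\varepsilon})$, this was conjectured by Ivi\'c and proved by Qi. The short-interval formulae follow at once. We compute the Fourier transform of the spectral measure near the origin, up to a bounded function, and then apply a Tauberian argument. No approximate functional equation or stationary phase expansion is used.
\end{abstract}

\subjclass[2020]{11F66, 11F12}
\keywords{Maass cusp forms, $L$-functions, cubic moment, Motohashi's formula.}

\maketitle

\section{Introduction}

\subsection{Ivi\'c's Conjecture}

Fix an orthonormal basis $\SB$ of Hecke--Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$. For $f\in\SB$, write its Laplace eigenvalue as $\frac14+t_f^2$ with $t_f>0$, and put $\omega_f=2/L(1,\mathrm{Sym}^2f)$. Consider the moments
\[
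\SM_k(T)=\sum_{t_f\leqslant T}\omega_fL(\tfrac12,f)^k+\frac2\pi\int_0^T\frac{|\zeta(\frac12+it)|^{2k}}{|\zeta(1+2it)|^2}\nd t,\qquad k\geqslant1.
\]
Only even forms contribute, as $L(\frac12,f)=0$ for odd $f$. The strong form of a conjecture of Ivi\'c \cite{Ivic02} asserts that $\SM_k(T)$ equals $T^2$ times a polynomial in $\log T$, up to an error $O(T^{1+\varepsilon})$. For $k=3$, Ivi\'c reached $O(T^{8/7+\varepsilon})$, and Qi \cite{Qi} proved the conjecture. We give a simpler proof of Qi's theorem, which also replaces $T^\varepsilon$ by $\log^5T$.

\subsection{Main Results}

Define cubic polynomials $P_3^\natural$ and $P_3$ by
\begin{equation}\label{eq:P}
P_3^\natural(\log t)=\frac2{\pi^2}\Res_{s=0}\zeta(1+s)^4\Big(\frac t{2\pi}\Big)^{2s},\qquad T^2P_3(\log T)=\int_0^TtP_3^\natural(\log t)\nd t .
\end{equation}

\begin{thm}\label{thm:main}
For $T\geqslant2$ we have
\[
\SM_3(T)=T^2P_3(\log T)+O(T\log^5T).
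\]
\end{thm}

The sharp and the smoothed short moments of \cite{Qi} are
\[
\SM_3(T,H)=\int_{[T-H,T+H]}\nd\SM_3(t),\qquad \SM_3^\natural(T,M)=\int_0^\infty k_{T,M}(t)\nd\SM_3(t),
\]
where $k_{T,M}(t)=e^{-(t-T)^2/M^2}+e^{-(t+T)^2/M^2}$.

\begin{cor}\label{cor:sharp}
For $T\geqslant4$ and $0<H\leqslant T/3$ we have
\[
\SM_3(T,H)=\int_{T-H}^{T+H}tP_3^\natural(\log t)\nd t+O(T\log^5T).
\]
\end{cor}

\begin{cor}\label{cor:smooth}
For $T\geqslant4$ and $1\leqslant M\leqslant T$ we have
\[
\SM_3^\natural(T,M)=\int_0^\infty k_{T,M}(t)\,tP_3^\natural(\log t)\nd t+O(T\log^5T).
\]
If $M\leqslant T^{1-\varepsilon}$, the integral is $\sqrt\pi MTP_3^\natural(\log T)+O_\varepsilon(M^3T^{-1}\log^2T)$.
\end{cor}

\subsection{Background and Method}

Qi's proof builds on the work of Conrey--Iwaniec \cite{CI}, Xiaoqing Li \cite{Li}, and Young \cite{Young}. It uses approximate functional equations, the Kuznetsov formula, Vorono\"i and Poisson summation, several stationary phase arguments, a second Vorono\"i summation, and the large sieve. The sharp cut-off then requires a refined average over $T$ and Ivi\'c's short-interval bound \cite{Ivic01}.

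We follow instead the wave-equation proof of the Weyl law, due to Levitan, Avakumovi\'c, and H\"ormander (see \cite{Hormander}, and \cite{Zelditch} for sums of periods). Define a measure on $[0,\infty)$ by
\begin{equation}\label{eq:nu}
\mathrm{d}\nu(t)=\frac{\pi}{2t\tanh\pi t}\nd\SM_3(t).
\end{equation}
We need $\nu([0,T])$ up to a power of $\log T$. Since $\nu$ is positive, it is enough to know its Fourier transform near the origin, and only up to a bounded function. To this precision the answer is elementary.

Let $\SG$ be the space of smooth even functions supported in $[-\frac12,\frac12]$. For $G\in\SG$ put
\[
\widehat G(t)=\int G(r)e^{2itr}\nd r,\qquad G^*(s)=\int G(r)|\tanh r|^{2s-1}\nd r,
\]
the latter continued meromorphically from $\RE s>0$. Integrals without limits are over $\mathbb R$. Put also
\[
B(s)=\frac{\sqrt\pi\,\Gamma(s)}{\Gamma(s+\frac12)},\qquad Z(s)=\zeta(s)^2\zeta(1-s)^2.
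\]

\begin{prop}\label{prop:wave}
For all $G\in\SG$ we have, with an absolute implied constant,
\begin{equation}\label{eq:wave}
\begin{split}
\int_0^\infty\widehat G\nd\nu={}&-\Res_{s=0}\,(1+\sec\pi s)B(s)Z(s)G^*(s)\\
&+\frac1{2\pi}\int|\zeta(\tfrac12+it)|^4B(\tfrac12+it)G^*(\tfrac12+it)\nd t+O(\|G\|_1).
\end{split}
\end{equation}
\end{prop}

This is proved in \S\S\ref{sec:Bessel}--\ref{sec:Mellin} from the Kuznetsov formula and the functional equation of the Estermann function. In \S\S\ref{sec:main}--\ref{sec:end} we take for $G$ a truncation of $\sin(2Tr)/\pi r$. The residue gives the whole main term. The integral is bounded by van der Corput's derivative tests and the classical fourth moment of $\zeta$.

The two exact identities that we derive on the way are of known types. Lemma \ref{lem:second} is a form of the Kuznetsov--Motohashi formula, and its proof follows Motohashi \cite{Mot92}, \cite[\S3.3]{Mot97}. Summing such a formula over the twist is the approach of Ivi\'c \cite{Ivic01,Ivic02} and, for holomorphic forms, of Frolenkov \cite{Frolenkov}, who arrived in this way at the fourth moment of $\zeta$. Lemma \ref{lem:cubic} is an inverse of Motohashi's formula \cite[Theorem 4.2]{Mot97}. More general inversions are due to Nelson \cite{Nelson}, Balkanova--Frolenkov--Wu \cite{BFW}, and Kwan \cite{Kwan}, and cuspidal analogues are in \cite{HK,GHLN}. Wu \cite{Wu} observed that the degenerate terms are residues of the dual integrand, and a transform like \eqref{eq:H} appears in \cite{BFW}.

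None of these results is assumed here. The dual weight is a transform with hypergeometric kernel in \cite{BFW,Kwan}, and it is estimated by stationary phase in several variables in \cite{GHLN}. What appears to be new is its replacement by the single integral $G^*$ at the cost of $O(\|G\|_1)$, and the resulting error term.

\subsection{Remarks}

In terms of the Stieltjes constants and $X=\log(t/2\pi)$,
\[
P_3^\natural(\log t)=\frac8{\pi^2}\Big(\frac{X^3}3+2\gamma X^2+(3\gamma^2-2\gamma_1)X+\gamma^3-3\gamma\gamma_1+\frac{\gamma_2}2\Big).
\]
This agrees with \cite[\S9]{Qi}, where $3\gamma\gamma_1$ is misprinted as $3\gamma_1$.

Theorem \ref{thm:main} and Corollary \ref{cor:sharp} contain Corollary 1.4 and Theorem 1.3 of \cite{Qi}. Corollary \ref{cor:smooth} contains Theorem 1.2 of \cite{Qi} once the term $O(M^3T^{-1}\log^2T)$ of \cite[(9.1)]{Qi} is restored to its statement. That term is harmless for $M\leqslant T^{2/3}$, but \eqref{eq:Taylor} shows that it cannot be omitted for $M\geqslant T^{2/3+\delta}$.

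\section{Preliminaries}

\subsection{$L$-functions}

Let $\lambda_f(n)$ be the Hecke eigenvalues of $f$ and $\epsilon_f=\pm1$ its parity. Put $\tau_{it}(n)=\sum_{ab=n}(a/b)^{it}$, $\tau=\tau_0$, and
\[
L_t(s)=\zeta(s+it)\zeta(s-it),\qquad\omega(t)=\frac1{\pi\zeta(1+2it)\zeta(1-2it)}.
\]
We use the following standard facts (see \cite[Chapters 2, 3]{Mot97} and \cite{Titchmarsh}). We have $|\lambda_f(n)|\leqslant\tau(n)\sqrt n$ and $\sum_{t_f\leqslant T}\omega_f\ll T^2$. The function $L(s,f)$ is entire, and polynomially bounded in $|s|+t_f$ on vertical strips. On $\mathbb R$, the function $\omega(t)$ is regular and polynomially bounded, with a double zero at $0$. For $\RE s>\frac32$,
\begin{equation}\label{eq:Hecke}
L(s,f)=\sum_{n\geqslant1}\frac{\lambda_f(n)}{n^s},\qquad L(s,f)^2=\zeta(2s)\sum_{n\geqslant1}\frac{\tau(n)\lambda_f(n)}{n^s},
\end{equation}
and likewise for $L_t(s)$ and $\tau_{it}(n)$.

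By Katok and Sarnak \cite{KS}, $L(\frac12,f)\geqslant0$. Hence $\nu$ is a positive, locally finite measure of polynomial growth. We also need the bound of Hardy and Littlewood \cite[Chapter VII]{Titchmarsh}
\begin{equation}\label{eq:fourth}
\int_0^U|\zeta(\tfrac12+it)|^4\nd t\ll U\log^4U,\qquad U\geqslant2.
\end{equation}

\subsection{Kuznetsov Trace Formula}

Only the opposite-sign formula is needed \cite[Theorem 2.4]{Mot97}. As usual, $S(m,n;c)$ is the Kloosterman sum.

\begin{lem}\label{lem:Kuz}
Let $h(t)$ be even, holomorphic, and rapidly decreasing in $|\IM t|\leqslant\frac34$. For $m,n\geqslant1$,
\begin{multline*}
\sum_{f\in\SB}\epsilon_f\omega_f\lambda_f(m)\lambda_f(n)h(t_f)+\int\tau_{it}(m)\tau_{it}(n)\omega(t)h(t)\nd t\\
=\sum_{c\geqslant1}\frac{S(m,-n;c)}c\,\phi\Big(\frac{mn}{c^2}\Big),
\end{multline*}
where
\begin{equation}\label{eq:phi}
\phi(x)=\frac4{\pi^2}\int K_{2it}(4\pi\sqrt x)\,h(t)\,t\sinh\pi t\nd t.
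\end{equation}
\end{lem}

\subsection{Estermann Function}

Put $e(x)=e^{2\pi ix}$ and $\kappa(s)=2(2\pi)^{-2s}\Gamma(s)^2$. The following is classical; see \cite[Lemma 3.7]{Mot97}.

\begin{lem}\label{lem:Est}
Let $a\bar a\equiv1\pmod c$. The series $D(s,a/c)=\sum_{n\geqslant1}\tau(n)e(an/c)n^{-s}$ continues meromorphically to $\mathbb C$, with polynomial growth on vertical strips. The difference $D(s,a/c)-c^{1-2s}\zeta(s)^2$ is entire, and
\[
D(1-s,-\bar a/c)=c^{2s-1}\kappa(s)\big\{D(s,-a/c)+\cos(\pi s)D(s,a/c)\big\}.
\]
\end{lem}

Define
\[
\beta(s)=\frac{(4\pi)^{2s}}{4\Gamma(2s)\cos\pi s}.
\]
The duplication formula and the case $c=1$ of the lemma give
\begin{equation}\label{eq:beta}
\beta(s)\kappa(s)=B(s)\sec\pi s,\qquad\beta(s)\zeta(1-s)^2=(1+\sec\pi s)B(s)\zeta(s)^2.
\end{equation}

\subsection{Continuation of Eisenstein Integrals}

\begin{lem}\label{lem:Eis}
Let $\alpha\in\{1,2\}$. Let $q(t)$ be meromorphic in $|\IM t|<1$, regular and rapidly decreasing on $\mathbb R$, with zeros of order at least $\alpha$ at $\pm i/2$. Put
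\[
E(z)=\int L_t(\tfrac12+z)^\alpha q(t)\nd t,\qquad\RE z\neq\tfrac12.
\]
Then the restriction of $E$ to $\RE z>\frac12$ continues meromorphically to $\RE z>-\frac14$, $z\neq\frac12$, and the continuation takes the value $E(0)$ at $z=0$.
\end{lem}

\begin{proof}
When $z$ crosses $\RE z=\frac12$ away from $\frac12$, the poles $t_\pm=\pm i(z-\frac12)$ cross $\mathbb R$ at distinct points. Indenting the path there, we see that the continuation to $\RE z<\frac12$ is
\[
E(z)+2\pi i\Big(\Res_{t=t_+}-\Res_{t=t_-}\Big)L_t(\tfrac12+z)^\alpha q(t).
\]
The residues are linear combinations of $q^{(j)}(t_\pm)$, $j<\alpha$, whose coefficients are polynomials in $\zeta(2z)$ and $\zeta'(2z)$. So they are meromorphic in $z$ and vanish at $z=0$.
\end{proof}

\subsection{Derivative Tests}

The next lemma follows from \cite[Lemmas 4.2, 4.4]{Titchmarsh} by partial integration.

\begin{lem}\label{lem:vdC}
Let $w$ and $\psi$ be smooth on $[a,b]$, with $\psi$ real, $\psi'$ monotonic, and $\sup|w|+\int_a^b|w'|\leqslant V$. Then $\int_a^bwe^{i\psi}$ is $O(V/\lambda)$ if $|\psi'|\geqslant\lambda$, and $O(V/\sqrt\lambda)$ if $|\psi''|\geqslant\lambda$. The implied constants are absolute.
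\end{lem}

\section{Analysis for the Bessel Integral}\label{sec:Bessel}

Call $G\in\SG$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\widehat G(i/2)=\widehat G'(i/2)=0,\qquad\int G(r)\sinh^{2j}r\nd r=0\quad(0\leqslant j\leqslant9).
\end{equation}
We assume this until the end of \S\ref{sec:Mellin}, where the assumption is removed by linear algebra. Up to that point implied constants may depend on $G$, except in bounds that display $\|G\|_1$, where they are absolute.

We take
\[
h(t)=\frac{\pi\widehat G(t)}{2t\tanh\pi t}.
\]
Since $\widehat G$ is even and $\widehat G(0)=0$, the function $h$ is holomorphic in $|\IM t|<1$. It satisfies the hypotheses of Lemma \ref{lem:Kuz} and has zeros of order at least three at $\pm i/2$.

Put
\[
g(s)=\int G(r)|\sinh r|^{2s-1}\nd r,\qquad\Phi(s)=\beta(s)g(s).
\]
Both $g(s)$ and $G^*(s)$ have the form $\int w(\xi)|\xi|^{2s-1}\nd\xi$ with $w$ smooth, even, and compactly supported. So they are holomorphic in $\RE s>-1$, apart from at most a simple pole at $0$, and decay rapidly on vertical strips. By \eqref{eq:adm}, $g$ vanishes at $\frac12,\frac32,\dots,\frac{19}2$. Hence $\Phi$ is holomorphic and rapidly decreasing in $-\frac12<\RE s\leqslant10$.

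Finally, define a continuous function on $\mathbb R\smallsetminus\{0\}$ by
\[
\Psi(x)=\int_{\sinh^2r>x}\frac{G(r)\nd r}{\sqrt{\sinh^2r-x}}.
\]

\begin{lem}\label{lem:Bessel}
For $x>0$ and $0<\sigma\leqslant10$ we have
\begin{align*}
\phi(x)&=\frac1{2\pi i}\int_{(\sigma)}\Phi(s)x^{s-1/2}\nd s,\\
\Psi(x)&=\frac1{2\pi i}\int_{(\sigma)}\Phi(s)\kappa(s)\cos(\pi s)x^{-s}\nd s,\\
\Psi(-x)&=\frac1{2\pi i}\int_{(\sigma)}\Phi(s)\kappa(s)x^{-s}\nd s.
\end{align*}
\end{lem}

\begin{proof}
By \cite[\S6.22]{Watson},
\[
\cosh(\pi t)K_{2it}(y)=\int_0^\infty\cos(y\sinh r)\cos(2tr)\nd r .
\]
One integration by parts shows that the partial integrals are $O_y(1+|t|)$. We may therefore insert this in \eqref{eq:phi} and integrate first in $t$. Fourier inversion gives
\[
\phi(x)=\int G(r)\cos(4\pi\sqrt x\sinh r)\nd r,
\]
which is a Schwartz function of $\sqrt x$. For $\xi>0$ and $0<\RE s<\frac12$ we have the gamma and beta integrals
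\begin{gather*}
\int_0^\infty\cos(4\pi\xi\sqrt x)\,x^{-s-1/2}\nd x=\beta(s)\xi^{2s-1},\\
\int_0^{\xi^2}\frac{x^{s-1}\nd x}{\sqrt{\xi^2-x}}=B(s)\xi^{2s-1},\qquad\int_0^\infty\frac{x^{s-1}\nd x}{\sqrt{\xi^2+x}}=\frac{B(s)}{\cos\pi s}\xi^{2s-1}.
\end{gather*}
The last two converge absolutely, and the partial integrals of the first are $O_s(\xi^{2\RE s-1})$. So we may put $\xi=|\sinh r|$, integrate against $G(r)$, and interchange. By \eqref{eq:beta} and Mellin inversion, the lemma holds for $\sigma<\frac12$. A contour shift gives the rest.
\end{proof}

Differentiating under the integral sign, we obtain
\begin{equation}\label{eq:Psi-bound}
x^j\Psi^{(j)}(x)\ll_{j,\sigma}|x|^{-\sigma},\qquad x\neq0,\quad 0<\sigma\leqslant10.
\end{equation}
Moreover, $\widetilde\Psi(s)=\int\Psi(x)|x|^{s-1}\nd x$ equals $(1+\sec\pi s)B(s)g(s)$. Its only possible pole in $-\frac12<\RE s\leqslant10$ is $s=0$, and \eqref{eq:beta} gives
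\begin{equation}\label{eq:Psi-tilde}
\zeta(1-s)^2\Phi(s)=\zeta(s)^2\widetilde\Psi(s).
\end{equation}

\section{Analysis for the Dual Weight}\label{sec:dual}

For $-\frac14<\RE v<3$ and $0<\RE s<1+\RE v$, define
\begin{equation}\label{eq:H}
\SH_v(s)=\int\Psi(x)|x|^{s-1}|1+x|^{v-s}\nd x=\int W_v(y)|y|^{s-1}\nd y,
\end{equation}
where $x=y/(1-y)$ and
\[
W_v(y)=|1-y|^{-1-v}\,\Psi\Big(\frac y{1-y}\Big),\qquad W_v(1)=0.
\]

\begin{lem}\label{lem:H}
In this region $\SH_v(s)$ is holomorphic in $(s,v)$, and $\SH_v(s)\ll|s|^{-4}$ locally uniformly in $v$ and $\RE s$. Furthermore,
\[
\SH_v(s)-\widetilde\Psi(s)\qquad\text{and}\qquad\SH_v(s)-\frac{2\Psi(-1)}{1+v-s}
\]
extend holomorphically to $-1<\RE s<1+\RE v$ and to $0<\RE s<2+\RE v$, respectively.
\end{lem}

\begin{proof}
Let $j\leqslant4$. By \eqref{eq:Psi-bound}, $W_v^{(j)}(y)\ll|1-y|^{6-j}$ near $y=1$, so $W_v$ is $C^4$ away from $0$. Also $(y\partial_y)^jW_v(y)$ is $O(|y|^{-\varepsilon})$ as $y\to0$ and $O(|y|^{-1-\RE v})$ as $|y|\to\infty$. Four integrations by parts give the first assertion.

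The two differences are obtained by subtracting $\Psi(x)|x|^{s-1}$ and $\Psi(-1)|1+x|^{v-s}\mathbf 1_{|1+x|<1}$ from the first integrand in \eqref{eq:H}. This gains a factor $|x|$ at $x=0$ and a factor $|1+x|$ at $x=-1$, respectively.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{lem:key}
Let $-\frac14\leqslant\RE s\leqslant\frac54$, and let $s$ be at distance at least $\frac14$ from $0$, $\frac12$, and $1$. Then
\[
\SH_0(s)=(1+\sec\pi s)B(s)G^*(s)+O\big(\|G\|_1|s|^{-3/2}\big).
\]
\end{lem}

\begin{proof}
First let $0<\RE s<\frac12$ and $\xi=\sinh r$, with $0<|r|\leqslant\frac12$. Let $J_1,J_2,J_3,J_4$ be the integrals of
\[
|\xi^2-x|^{-1/2}|x|^{s-1}|1+x|^{-s}
\]
over $(0,\xi^2)$, $(-1,0)$, $(-\infty,-1)$, $(\xi^2,\infty)$, respectively. Then
\[
\SH_0(s)=\int G(r)(J_1+J_2+J_3)\nd r;
\]
the formulae below, taken at real $s$, justify the interchange.

The principal branch of $(\xi^2-x)^{-1/2}x^{s-1}(1+x)^{-s}$ is holomorphic off the real axis and is $O(|x|^{-3/2})$ at infinity. So its integrals along $\mathbb R\pm i0$ vanish, that is,
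\[
J_1-e^{\pm\pi is}J_2-J_3\pm iJ_4=0.
\]
Adding these two relations gives $J_2=(J_1-J_3)\sec\pi s$.

Substitute $x=\xi^2(1-y)/(1+\xi^2y)$ in $J_1$ and $x=-1/y$ in $J_3$. This gives $J_1=|\tanh r|^{2s-1}A(s,r)$ and $J_3=A(1-s,r)$, where
\[
A(s,r)=\int_0^1\frac{(1-y)^{s-1}\nd y}{\sqrt{y(1+\xi^2y)}}.
\]
As $|\xi|\leqslant\sinh\frac12<1$, the binomial series yields
\[
A(s,r)=B(s)\big(1+F(s,r)\big),\qquad F(s,r)=\sum_{j\geqslant1}\frac{(\frac12)_j^2}{j!\,(s+\frac12)_j}(-\xi^2)^j,
\]
with $(a)_j=a(a+1)\cdots(a+j-1)$. The series is holomorphic for $\RE s>-\frac12$. Its first coefficient is $1/(4s+2)$. For $\RE s\geqslant-\frac14$ the coefficients decrease in modulus, because $(j+\frac12)^2\leqslant(j+1)(j+\frac14)$. Hence $F(s,r)\ll r^2/(1+|s|)$ there.

Since $\int G=0$, we conclude that
\begin{align*}
\SH_0(s)={}&(1+\sec\pi s)B(s)\Big\{G^*(s)+\int G(r)|\tanh r|^{2s-1}F(s,r)\nd r\Big\}\\
&+(1-\sec\pi s)B(1-s)\int G(r)F(1-s,r)\nd r .
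\end{align*}
By continuation this holds for $-\frac12<\RE s<\frac32$. In the range of the lemma, both integrals are $O(\|G\|_1/|s|)$, $\sec\pi s$ is bounded, and $B(s),B(1-s)\ll|s|^{-1/2}$ by Stirling's formula.
\end{proof}

\section{Applying the Kuznetsov Trace Formula}\label{sec:Kuz}

For $m\geqslant1$ define the twisted second moment
\[
\mathscr S_m(z)=\sum_{f\in\SB}\epsilon_f\omega_f\lambda_f(m)L(\tfrac12+z,f)^2h(t_f)+\int\tau_{it}(m)L_t(\tfrac12+z)^2\omega(t)h(t)\nd t.
\]
We extend $\tau$ to $\mathbb Z$ by $\tau(-k)=\tau(k)$ and $\tau(0)=\zeta(0)=-\frac12$.

\begin{lem}\label{lem:second}
We have
\[
\sqrt m\,\mathscr S_m(0)=\sum_{k\neq0}\tau(k)\tau(m+k)\Psi\Big(\frac km\Big)-\tau(m)\Res_{s=0}m^s\zeta(s)^2\widetilde\Psi(s).
\]
\end{lem}

\begin{proof}
Let $\frac32<\RE z<\frac52$. Multiply the Kuznetsov formula by $\zeta(1+2z)\tau(n)n^{-1/2-z}$ and sum over $n$, using \eqref{eq:Hecke}. Opening the Kloosterman sums and applying Lemma \ref{lem:Bessel}, we find that $\sqrt m\,\mathscr S_m(z)$ equals
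\[
\zeta(1+2z)\sum_{c\geqslant1}\ \sideset{}{^*}\sum_{a\bmod c}e\Big(\frac{am}c\Big)\frac1{2\pi i}\int_{(3/2)}\Phi(s)m^sc^{-2s}D\Big(1+z-s,-\frac{\bar a}c\Big)\nd s.
\]
All the sums and integrals converge absolutely.

For each $c$, move the contour to $\RE s=4$, past the pole at $s=z$, and apply Lemma \ref{lem:Est}. In both the residue and the new integral, the power of $c$ becomes $c^{-1-2z}$. The sums over $c$ and $a$ are then evaluated by Ramanujan's identity
\[
\zeta(1+2z)\sum_{c\geqslant1}\frac1{c^{1+2z}}\ \sideset{}{^*}\sum_{a\bmod c}e\Big(\frac{al}c\Big)=\sum_{d\geqslant1,\ d\mid l}d^{-2z}=:\sigma_{-2z}(l),\qquad l\in\mathbb Z,
\]
in which $\sigma_{-2z}(0)=\zeta(2z)$. Thus $\sqrt m\,\mathscr S_m(z)$ equals
\begin{multline*}
\frac1{2\pi i}\int_{(4)}\Phi(s)\kappa(s-z)m^s\sum_{k\geqslant1}\frac{\tau(k)}{k^{s-z}}\big\{\sigma_{-2z}(m-k)+\cos(\pi(s-z))\sigma_{-2z}(m+k)\big\}\nd s\\
-\sigma_{-2z}(m)\Res_{s=z}\Phi(s)m^s\zeta(1+z-s)^2 .
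\end{multline*}
This expression is holomorphic in $-\frac14<\RE z<\frac52$, apart from the pole of $\zeta(2z)$. By Lemma \ref{lem:Bessel} and \eqref{eq:Psi-tilde}, its value at $z=0$ is the right side of the asserted formula.

The cuspidal part of $\mathscr S_m(z)$ is entire. Lemma \ref{lem:Eis}, with $\alpha=2$ and $q(t)=\tau_{it}(m)\omega(t)h(t)$, therefore shows that the same value is $\sqrt m\,\mathscr S_m(0)$.
\end{proof}

\section{Applying Mellin Inversion}\label{sec:Mellin}

Let $\mathcal C$ be the line $\RE s=\frac12$, oriented upwards, with the segment $|\IM s|\leqslant\frac34$ replaced by the right half of the circle $|s-\frac12|=\frac34$.

\begin{lem}\label{lem:cubic}
We have
\[
\int_0^\infty\widehat G\nd\nu=\frac1{2\pi i}\int_{\mathcal C}Z(s)\SH_0(s)\nd s-\Res_{s=0}Z(s)\SH_0(s).
\]
\end{lem}

\begin{proof}
For $\frac32<\RE v<3$ put $\mathscr T(v)=\sum_{m\geqslant1}\mathscr S_m(0)m^{-1/2-v}$. Odd forms drop out, so
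\[
\mathscr T(v)=\sum_{f\in\SB}\omega_fL(\tfrac12+v,f)L(\tfrac12,f)^2h(t_f)+\int L_t(\tfrac12+v)L_t(\tfrac12)^2\omega(t)h(t)\nd t.
\]
At $t=\pm i/2$, the function $L_t(\frac12)^2\omega(t)$ has a double pole and $h$ vanishes to order at least three. By Lemma \ref{lem:Eis} with $\alpha=1$, the continuation of $\mathscr T$ takes the value $\int_0^\infty h\nd\SM_3=\int_0^\infty\widehat G\nd\nu$ at $v=0$.

We now compute $\mathscr T(v)$ from Lemma \ref{lem:second}. The double sum over $m$ and $k$ converges absolutely, by \eqref{eq:Psi-bound} with $\sigma=\frac54$. Write
\[
Q_v(s)=\zeta(s)^2\zeta(1+v-s)^2\SH_v(s),
\]
\[
I_\sigma=\frac1{2\pi i}\int_{(\sigma)}Q_v(s)\nd s,\qquad R_a=\Res_{s=a}Q_v(s).
\]
A term with $l=m+k\neq0$ is
\[
\tau(k)\tau(l)m^{-1-v}\Psi(k/m)=\tau(k)\tau(l)|l|^{-1-v}W_v(k/l).
\]
The right side is invariant under $(k,l)\mapsto(-k,-l)$ and vanishes for $k=l$. So the condition $l>k$ may be replaced by $l>0$. By \eqref{eq:H} and Mellin inversion, these terms add up to
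\[
\sum_{k,l\geqslant1}\frac{\tau(k)\tau(l)}{l^{1+v}}\big\{W_v(k/l)+W_v(-k/l)\big\}=I_{5/4}.
\]
By Lemma \ref{lem:H}, the terms with $l=0$ give $-\frac12\Psi(-1)\zeta(1+v)^2=R_{1+v}$, and the residues in Lemma \ref{lem:second} give $-R_0$.

Lemma \ref{lem:H} and the convexity bound for $\zeta$ show that $Q_v(s)\ll|s|^{-2}$ for large $|\IM s|$ in $0<\RE s<1+\RE v$. We may thus shift contours in this strip, and
\[
\mathscr T(v)=I_{5/4}-R_0+R_{1+v}=I_{1/2}-R_0+R_1+R_{1+v}.
\]
Each of $R_0,R_v,R_1,R_{1+v}$ is meromorphic in $v$ by Lemma \ref{lem:H}, so the last expression continues to $\RE v>\frac12$. For $\frac12<\RE v<\frac34$ we move the contour back across $s=v$ and get
\[
\mathscr T(v)=I_{3/4}-(R_0+R_v)+(R_1+R_{1+v}).
\]
This continues to $-\frac14<\RE v<\frac34$. For small $v\neq0$, the two brackets are the integrals of $Q_v/2\pi i$ over $|s|=\frac14$ and $|s-1|=\frac14$, and these integrals are continuous at $v=0$. Let $v\to0$. Deforming the line $\RE s=\frac34$ into $\mathcal C$ absorbs the residue at $s=1$.
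\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wave}]
For admissible $G$, write the residue in Lemma \ref{lem:cubic} as an integral over $|s|=\frac14$, and insert Lemma \ref{lem:key} there and on $\mathcal C$. By \eqref{eq:fourth}, the error term contributes $O(\|G\|_1)$. For $\RE s\geqslant\frac12$ we have $|G^*(s)|\leqslant\|G\|_1$, and $\sec\pi s$ decays exponentially along $\mathcal C$. At the same cost we may therefore drop $\sec\pi s$ from the integral over $\mathcal C$, and then replace the semicircle by its diameter. This proves \eqref{eq:wave} for admissible $G$.

For arbitrary $G\in\SG$, let $\Lambda(G)$ be the left side of \eqref{eq:wave} minus the two explicit terms. This is a well-defined linear functional. The conditions \eqref{eq:adm} read $\ell(G)=0$ for a linear map $\ell:\SG\to\mathbb C^{12}$ with $|\ell(G)|\ll\|G\|_1$. Fix $\chi_1,\dots,\chi_n\in\SG$ whose images form a basis of $\ell(\SG)$. Then $G=G_0+\sum c_j\chi_j$ with $G_0$ admissible and $c_j\ll\|G\|_1$. Hence
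\[
\Lambda(G)\ll\|G_0\|_1+\sum|c_j|\ll\|G\|_1.\qedhere
\]
\end{proof}

\section{Treating the Main Term}\label{sec:main}

Fix a smooth, real, even function $\eta_0$ supported in $[-\frac14,\frac14]$ with $\int\eta_0^2=1$, and let $\eta=\eta_0*\eta_0$. Then $\eta\in\SG$ and $\eta(0)=1$. The function $\rho=\widehat\eta/\pi$ is real-analytic, non-negative, and Schwartz, with $\int\rho=1$. For $T\geqslant2$ we apply Proposition \ref{prop:wave} to
\[
G_T(r)=\eta(r)\frac{\sin2Tr}{\pi r},
\]
for which
\begin{equation}\label{eq:GT}
\widehat G_T(t)=\int_{t-T}^{t+T}\rho(u)\nd u,\qquad\|G_T\|_1\ll\log T.
\end{equation}

For $0<\RE s<\frac12$ we have
\[
\int\frac{\sin2Tr}{\pi r}|r|^{2s-1}\nd r=\frac{2\Gamma(2s)\cos\pi s}{\pi(1-2s)}(2T)^{1-2s}=\frac T\pi\cdot\frac{(T/2\pi)^{-2s}}{(1-2s)\beta(s)}.
\]
For $|s|<\frac13$ we have
\[
\eta(r)|\tanh r|^{2s-1}-|r|^{2s-1}\ll|r|^{2\RE s-1}\min(r^2,1).
\]
So $G_T^*(s)$ differs from the expression above by a function that is holomorphic and bounded in $|s|<\frac13$, uniformly in $T$. By \eqref{eq:beta}, $(1+\sec\pi s)B(s)Z(s)=\beta(s)\zeta(1-s)^4$. Up to $O(1)$, the first term on the right of \eqref{eq:wave} is therefore
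\begin{equation}\label{eq:MT}
-\frac T\pi\Res_{s=0}\frac{\zeta(1-s)^4}{1-2s}\Big(\frac T{2\pi}\Big)^{-2s}=\frac\pi2\int_0^TP_3^\natural(\log t)\nd t,
\end{equation}
where we changed $s$ to $-s$ and used \eqref{eq:P}.

\section{Applying the Derivative Tests}\label{sec:error}

\begin{lem}\label{lem:osc}
We have $G_T^*(\frac12+it)\ll|t|^{-1/2}$ for $|t|\geqslant1$, and $G_T^*(\frac12+it)\ll|t|^{-1}$ for $|t|\geqslant2T$, uniformly in $T$.
\end{lem}

\begin{proof}
Substitute $x=\log\tanh r$, so that $\mathrm{d}r=\frac12\sinh2r\nd x$. Then
\[
G_T^*(\tfrac12+it)=\frac2\pi\lim_{X\to\infty}\int_{-X}^{\log\tanh(1/2)}\eta(r)\frac{\sinh2r}{2r}\sin(2Tr)e^{2itx}\nd x.
\]
The amplitude $\eta(r)\sinh(2r)/(2r)$ is bounded and of bounded variation. The two phases $\psi(x)=2tx\pm2Tr$ satisfy
\[
\psi'(x)=2t\pm T\sinh2r,\qquad\psi''(x)=\pm T\sinh2r\cosh2r,
\]
so $\psi'$ is monotonic. On the interval where $T\sinh2r\leqslant|t|$ we have $|\psi'|\geqslant|t|$. On the remaining interval, which is empty if $|t|\geqslant2T$, we have $|\psi''|\geqslant|t|$. Now apply Lemma \ref{lem:vdC}.
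\end{proof}

For $|t|\leqslant1$ we use $|G_T^*(\frac12+it)|\leqslant\|G_T\|_1$. Since $B(\frac12+it)\ll(1+|t|)^{-1/2}$, the integral on the right of \eqref{eq:wave} is
\[
\ll\log T+\int_1^{2T}|\zeta(\tfrac12+it)|^4\frac{\mathrm{d}t}t+\int_{2T}^\infty|\zeta(\tfrac12+it)|^4\frac{\mathrm{d}t}{t^{3/2}}\ll\log^5T,
\]
by \eqref{eq:fourth}. Together with \eqref{eq:GT} and \eqref{eq:MT}, this proves
\begin{equation}\label{eq:smoothed}
\int_0^\infty\widehat G_T\nd\nu=\frac\pi2\int_0^TP_3^\natural(\log t)\nd t+O(\log^5T).
\end{equation}

\section{Conclusion}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $T\geqslant3$, the function $\widehat G_{T+2}-\widehat G_{T-1}$ is non-negative, and on $[T,T+1]$ it is at least $\int_{-1}^1\rho>0$. Since $\nu$ is positive and locally finite, \eqref{eq:smoothed} gives
\[
\nu([T,T+1])\ll\log^5(T+2),\qquad T\geqslant0.
\]
By \eqref{eq:GT}, we have $\widehat G_T(t)-\mathbf 1_{[0,T]}(t)\ll(1+|t-T|)^{-2}$ for $t\geqslant0$. Summing over unit intervals and using \eqref{eq:smoothed} again, we obtain
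\[
\nu([0,T])=\frac\pi2\int_0^TP_3^\natural(\log t)\nd t+O(\log^5T).
\]
By \eqref{eq:nu} and partial integration,
\[
\SM_3(T)=\frac2\pi\int_{[0,T]}t\nd\nu(t)+O(1)=\int_0^TtP_3^\natural(\log t)\nd t+O(T\log^5T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:sharp} and \ref{cor:smooth}]
The main term in Theorem \ref{thm:main} is continuous, so the theorem also holds for the left limits of $\SM_3$. Corollary \ref{cor:sharp} follows by subtraction.

The first assertion of Corollary \ref{cor:smooth} follows by partial integration, since for $M\leqslant T$
\[
\int_0^\infty|k_{T,M}'(t)|(t+2)\log^5(t+2)\nd t\ll T\log^5T.
\]
Finally, put $p(t)=tP_3^\natural(\log t)$. For $1\leqslant M\leqslant T^{1-\varepsilon}$, Taylor's formula at $t=T$ gives
\begin{equation}\label{eq:Taylor}
\int_0^\infty k_{T,M}(t)p(t)\nd t=\sqrt\pi Mp(T)+\frac{\sqrt\pi}4M^3p''(T)+O_\varepsilon\Big(\frac{M^4\log^2T}{T^2}\Big).
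\end{equation}
As $p''(T)\sim8\pi^{-2}T^{-1}\log^2T$, the second assertion follows.
\end{proof}

\end{document}
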